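\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\id}{\openone}
\newcommand{\ba}{\bar a}
\newcommand{\B}{\mathcal B}
\newcommand{\DT}{\av{\bar D_{\rm T}}}
\newcommand{\vt}{\mathbf t}
\newcommand{\vr}{\mathbf r}
\newcommand{\vw}{\boldsymbol\omega}
\newcommand{\mr}{\mathsf r}
\newcommand{\mw}{\mathsf w}
\newcommand{\mA}{\mathsf A}

\begin{document}

\title{Optimal teleportation protocols for fixed average fidelity:\\
complete classification and resource thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A teleportation protocol is called optimal when its average trace distance is
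the smallest one compatible with its average fidelity. For qubits, protocols
that align the input and output Bloch vectors are known to be optimal. We
determine all optimal protocols in every dimension $d$. For qubits they form a
strictly larger family than the known one, and for $d\ge3$ they need not align
at all. We then find what they cost. Over resources of Schmidt rank $k$, the
highest fidelity of an optimal protocol is exactly $1/(d-k+1)$. For a pure
resource with smallest Schmidt weight $\lambda$, the highest fidelity of a
protocol that aligns is exactly $1/d+(d-1)\lambda$. For unitary corrections, we
reduce the problem with any given resource to one convex program, and we obtain
in closed form the fidelities at which an arbitrary two-qubit state supports an
optimal protocol.
\end{abstract}

\maketitle

\section{Introduction}

A quantum teleportation protocol (QTP) transfers an unknown state from Alice to
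Bob by means of a shared resource state, local operations and classical
communication (LOCC)~\cite{Bennett,Popescu}. In its usual form, Alice measures
the input together with her half of the resource and announces the outcome $m$.
Bob then corrects his half. A maximally entangled resource and a Bell
measurement give perfect transmission.

Imperfect protocols are normally ranked by their average fidelity. Its maximum
has been studied for the standard protocol~\cite{H96}, for pure
resources~\cite{Banaszek}, for general LOCC~\cite{H99,VV}, and for noisy sources
or one-way communication~\cite{Taketani,CL}. Equal fidelities can nevertheless
hide very different outputs. This has motivated the use of other
distances~\cite{BBT} and of the whole fidelity distribution~\cite{BBCZ}.

Toscano, Bussandri, Bosyk, Majtey and Portesi~\cite{Toscano} proposed to
minimize the average trace distance at fixed average fidelity $\alpha$. For
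three qubits and unitary corrections, they proved that the minimum is $1-\alpha$.
They showed that it is reached when each outcome multiplies the Bloch vector by
a constant $s_m\in(0,1]$, and they described the resources and measurements of
this family. Their argument gives a sufficient condition for optimality. It does
not decide whether other optimal protocols exist, what happens beyond qubits, or
which fidelities are available with a given resource.

Here we address these three questions. Theorem~\ref{th:class} gives a necessary
and sufficient condition for optimality, valid for all LOCC protocols in all
dimensions. Theorems~\ref{th:rank} and~\ref{th:align} give exact limits imposed
by the resource. In particular, an optimal protocol with fidelity above $1/2$
needs full Schmidt rank, however large $d$ is. Theorem~\ref{th:seed} treats an
arbitrary resource with unitary corrections. Already in the setting of
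Ref.~\cite{Toscano}, it yields a stronger lower bound on the trace distance, and
optimal protocols at fidelities that the family found there cannot reach.

\section{General teleportation protocols}

The input system $\ba$ and the output have dimension $d\ge2$. We write
$\psi=\ket\psi\bra\psi$ for a pure input and $\rho^{ab}$ for the
finite-dimensional resource. For an operator $E\ge0$ on $\ba a$, let
\begin{equation}
\Gamma_E(X)=\Tr_{\ba a}\big[(E\otimes\id)(X\otimes\rho^{ab})\big].
\end{equation}
A QTP is a finite family of operators $E_m\ge0$ and completely positive (CP)
maps $\B_m$, from $b$ to the output, such that
\begin{equation}\label{eq:complete}
\sum_m E_m\otimes\B_m^*(\id)=\id ,
\end{equation}
where $^*$ denotes the adjoint map. Every finite LOCC protocol has this form,
with $m$ the list of all messages exchanged. The conditional maps are
\begin{equation}\label{eq:Phi}
\Phi_m=\B_m\circ\Gamma_{E_m}.
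\end{equation}
Outcome $m$ has probability $P_m=\Tr\Phi_m(\psi)$ and leaves Bob with
$\rho_m^{\rm out}=\Phi_m(\psi)/P_m$.

We say that a QTP has \emph{unitary corrections} if $b$ has dimension $d$ and
$\B_m(Y)=U_mYU_m^\dagger$ with $U_m$ unitary. Then $\{E_m\}$ is a positive
operator-valued measure (POVM). For three qubits this is the model of
Ref.~\cite{Toscano}.

We say that a QTP \emph{aligns} if, for all $m$,
\begin{equation}\label{eq:align}
\Phi_m(X)=s_mX+\Tr(G_mX)\,\id ,
\end{equation}
with $s_m$ real and $G_m$ Hermitian. The output Bloch vector is then $s_m/P_m$
times the input one. The family of Ref.~\cite{Toscano} is the special case
$s_m>0$ and $G_m\propto\id$, in which $P_m$ does not depend on the input. (Our
$s_m$ includes the weight of the outcome.) For any QTP that aligns, trace
preservation makes $\sum_m\Phi_m$ the depolarizing channel
$X\mapsto sX+(1-s)\Tr(X)\id/d$, with $s=\sum_ms_m$.

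\section{Error measures in quantum teleportation}

Let $\av{\cdot}$ denote the Haar average over $\psi$, and let $\|\cdot\|_1$ be
the trace norm. For a CP map $\Phi$, define
\begin{align}
f(\Phi)&=\big\langle\Tr[\psi\,\Phi(\psi)]\big\rangle ,\\
\delta(\Phi)&=\tfrac12\big\langle\,\|\psi\Tr\Phi(\psi)-\Phi(\psi)\|_1\big\rangle .
\end{align}
The average fidelity and the average trace distance of a QTP are
\begin{equation}
\alpha=\sum_mf(\Phi_m),\qquad \DT=\sum_m\delta(\Phi_m).
\end{equation}
As in Ref.~\cite{Toscano}, the distance is evaluated for each outcome before
averaging. The functional $f$ is linear, and $\delta$ is homogeneous and
subadditive. Both are unchanged when $\Phi$ is replaced by
$U\Phi(U^\dagger\cdot U)U^\dagger$.

We also need the average coherence between the input and its orthogonal
complement,
\begin{equation}
\mathcal M=\sum_m\av{\gamma_m},\qquad
\gamma_m=\big\|(\id-\psi)\Phi_m(\psi)\ket\psi\big\| .
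\end{equation}
Following Ref.~\cite{Toscano}, we call a QTP \emph{optimal} if $\DT=1-\alpha$.

\section{All optimal protocols for fixed average fidelity}

The following theorem strengthens the bound $\DT\ge1-\alpha$ and identifies
every case of equality.

\begin{theorem}\label{th:class}
Every QTP satisfies
\begin{equation}\label{eq:main}
\DT\ge\sqrt{(1-\alpha)^2+\mathcal M^2}.
\end{equation}
Moreover, the following are equivalent: (i)~the QTP is optimal; (ii)~every
$\ket\psi$ is an eigenvector of every $\Phi_m(\psi)$; (iii)~every $\Phi_m$ has
the form
\begin{equation}\label{eq:form}
\Phi(X)=\Tr(BX)\,\id+\Tr_1[(X\otimes\id)W],
\end{equation}
where $B\ge0$, and $W$ is a Hermitian operator supported on the antisymmetric
subspace of $\mathbb C^d\otimes\mathbb C^d$. For such a map,
$\Phi(\psi)\ket\psi=\bra\psi B\ket\psi\,\ket\psi$ and $f(\Phi)=\Tr B/d$.
\end{theorem}

\begin{corollary}\label{co:class}
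For $d=2$, a QTP is optimal if and only if it aligns in the sense of
Eq.~\eqref{eq:align}. For every $d\ge3$, there are optimal QTPs that do not align
and whose fidelity depends on the input.
\end{corollary}

{\sl Proof.} Fix $m$ and $\psi$. Put $\sigma=\Phi_m(\psi)$ and
$e_m=P_m-\bra\psi\sigma\ket\psi$. If $\gamma_m=0$, then $P_m\psi-\sigma$ is the
direct sum of $e_m\psi$ and a negative semidefinite operator of trace $-e_m$.
Hence $\frac12\|P_m\psi-\sigma\|_1=e_m$.

If $\gamma_m>0$, let $\ket\phi=(\id-\psi)\sigma\ket\psi/\gamma_m$. Since
$\bra\phi\sigma\ket\phi\le e_m$, the compression of $P_m\psi-\sigma$ to the span
of $\ket\psi$ and $\ket\phi$ is at least
\[
\begin{pmatrix}e_m&-\gamma_m\\-\gamma_m&-e_m\end{pmatrix}.
\]
Half the trace norm of a traceless Hermitian operator is at least its largest
eigenvalue. Thus in both cases
$\frac12\|P_m\psi-\sigma\|_1\ge(e_m^2+\gamma_m^2)^{1/2}$. We sum over $m$ and
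average, using $\sum_m\av{e_m}=1-\alpha$ and the triangle inequality in
$\mathbb R^2$. This gives Eq.~\eqref{eq:main}. Since the $\gamma_m$ are
continuous, (i) implies (ii). The case $\gamma_m=0$ shows the converse.

Assume (ii) for a map $\Phi$, and set $v=\Phi(\ket x\bra y)\ket x$. Its components
are polynomials, quadratic in $x$ and linear in $\bar y$. The polynomials
$x_iv_j-x_jv_i$ vanish whenever $y=x$. A polynomial in $x$ and $\bar x$ that
vanishes identically has zero coefficients, so they vanish for all $x$ and $y$.
From $x_1v_2=x_2v_1$ we see that $x_1$ divides $v_1$. The quotient is bilinear in
$x$ and $\bar y$, and so
\begin{equation}\label{eq:polar}
\Phi(\ket x\bra y)\ket x=\bra yB\ket x\,\ket x
\end{equation}
for some matrix $B$. Taking $y=x$ shows that $B\ge0$.

Now write $\Phi(X)=\Tr_1[(X\otimes\id)J]$, with $J$ Hermitian. Then
$\Phi(\ket x\bra y)=(\bra y\otimes\id)J(\ket x\otimes\id)$, and
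Eq.~\eqref{eq:polar} reads $(J-B\otimes\id)\ket{x,x}=0$. The vectors $\ket{x,x}$
span the symmetric subspace. Hence $W=J-B\otimes\id$ is supported on the
antisymmetric one, which is (iii). Conversely, (iii) gives Eq.~\eqref{eq:polar},
and with it (ii) and the last assertion.

Let $S$ be the swap operator. The choice $W=s(S-\id)$ gives
Eq.~\eqref{eq:align}, with $G=B-s\id$. For $d=2$ the antisymmetric subspace is a
line, so there is no other choice.

For $d\ge3$, take a projector $\Pi$ of rank $k$ and define
\begin{equation}\label{eq:PhiP}
\Phi_\Pi(X)=\frac{\Pi X\Pi+\Tr(\Pi X)(\id-\Pi)}{d-k+1}.
\end{equation}
Then $\Phi_\Pi(\psi)\ket\psi=\bra\psi\Pi\ket\psi\ket\psi/(d-k+1)$, so (ii) holds,
while $\Tr\Phi_\Pi(\psi)=\bra\psi\Pi\ket\psi$. For $1<k<d$ this map does not
align, since it annihilates some traceless matrices but not all.

To realize it, Alice projects with $\Pi$ and teleports the resulting $k$-level
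state perfectly. Bob applies the channel that keeps this state with probability
$1/(d-k+1)$ and otherwise prepares $(\id-\Pi)/(d-k)$. If the projection fails,
he prepares $\id/d$. For $k=d-1$ this optimal QTP has fidelity
$\frac1d+(\frac12-\frac1d)\bra\psi\Pi\ket\psi$, which depends on the input.
\hfill$\square$

The maps \eqref{eq:form} depend on $d^2+d^2(d-1)^2/4$ real parameters, compared
with $d^2+1$ for those that align. All these parameters matter, because every
map close to $B=\id$, $W=0$ is CP.

Condition (ii) has an algebraic antecedent. Bre\v sar~\cite{Bresar} showed that
an additive map commuting with \emph{every} argument is a multiple of the
identity map plus a scalar-valued term. Franca~\cite{Franca} showed by example
that this fails if only rank-one arguments are tested. Equation~\eqref{eq:form}
lists all the solutions among CP maps.

We record one consequence for later use. In any orthonormal basis, put
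$b_i=\bra iB\ket i$ and $c_{ij}=-\bra{ij}W\ket{ij}$. Antisymmetry gives
$c_{ij}=c_{ji}$ and $c_{ii}=0$. Positivity gives
\begin{equation}\label{eq:bc}
\bra j\Phi(\ket i\bra i)\ket j=b_i-c_{ij}\ge0 ,
\end{equation}
so that $c_{ij}\le\min(b_i,b_j)$.

\section{Optimal protocols with limited entanglement}

We now ask how high the fidelity of an optimal protocol can be. The operator
Schmidt rank of $\rho^{ab}$ is the least number of product operators that sum to
it. It equals $k^2$ for a pure state of Schmidt rank $k$. It is at most $k^2$ for
any state in which $a$ or $b$ has dimension $k$.

\begin{theorem}\label{th:rank}
Let $1\le k\le d$. If the resource has operator Schmidt rank at most $k^2$, then
every optimal QTP has
\begin{equation}\label{eq:rank}
\alpha\le\frac1{d-k+1}.
\end{equation}
Equality is attained with a maximally entangled state of Schmidt rank $k$ and
one-way communication.
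\end{theorem}

{\sl Proof.} Write $\rho^{ab}=\sum_{l=1}^{k^2}X_l\otimes Y_l$. By
Eq.~\eqref{eq:Phi}, the range of $\Phi_m$ lies in the span of the $\B_m(Y_l)$.
Hence $\Phi_m$ has rank at most $k^2$ as a linear map. Lemma~\ref{le:rank} in
Appendix~\ref{app:rank} then gives
$f(\Phi_m)\le\Tr\Phi_m(\id/d)/(d-k+1)$. Summing over $m$ proves
Eq.~\eqref{eq:rank}.

For equality, let $\Pi_j$ project onto the basis vectors $j,\dots,j+k-1$ modulo
$d$, so that $\sum_{j=1}^d\Pi_j=k\id$. Alice measures the input with Kraus
operators $\Pi_j/\sqrt k$ and announces $j$. The parties then proceed as
described after Eq.~\eqref{eq:PhiP}. Each conditional map is proportional to
some $\Phi_{\Pi_j}$, so the QTP is optimal and has fidelity $1/(d-k+1)$.
\hfill$\square$

Without the demand of optimality, Schmidt rank $k$ allows the fidelity
$(k+1)/(d+1)$~\cite{Banaszek}. For $k=d-1$ this tends to one as $d$ grows,
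whereas optimal protocols stop at $1/2$. They can exceed the classical value
$2/(d+1)$~\cite{H99} only if $k>(d+1)/2$.

Protocols that align are more restricted still. A CP map \eqref{eq:align} with
$s_m\neq0$ is invertible: its kernel lies in the multiples of $\id$, and a
nonzero CP map does not annihilate $\id$. For $k<d$ such protocols therefore
have $s=0$ and $\alpha=1/d$. The next theorem covers resources of full rank.

\begin{theorem}\label{th:align}
Let $b$ have dimension $d$, and let $\lambda$ be the smallest eigenvalue of
$\rho^b=\Tr_a\rho^{ab}$. Every QTP that aligns has
\begin{equation}\label{eq:lambda}
\alpha\le\frac1d+(d-1)\lambda .
\end{equation}
Equality is attained for every pure resource. For $d=2$ the bound holds for all
optimal QTPs.
\end{theorem}

{\sl Proof.} Since $\alpha=s+(1-s)/d$, we must show that $\sum_ms_m\le d\lambda$.
Put $Q_m=\B_m^*(\id)$ and $\tilde\Gamma_m=Q_m^{1/2}\Gamma_{E_m}(\cdot)Q_m^{1/2}$.
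Let $\nu_m$ be the smallest eigenvalue of $\tau_m=\tilde\Gamma_m(\id/d)$.

We first prove that $s_m\le d\nu_m$. We may assume $s_m>0$, and we drop the
index. The map $\Phi$ is invertible, so $\B$ is invertible and $Q>0$. Thus
$\Phi=\tilde\B\circ\tilde\Gamma$, where $\tilde\B=\B(Q^{-1/2}\cdot Q^{-1/2})$ is
an invertible channel. With $p=\Tr\tau>0$, Eq.~\eqref{eq:align} gives
$\tilde\B(\tau)=p\id/d$.

Let $\epsilon$ project onto an eigenvector of $\tau$ with eigenvalue $\nu$.
Define a Hermitian $Y$ by
\[
\tilde\B^*(Y)=\epsilon-(\nu/p)\id .
\]
Taking the trace against $\tau$ shows that $\Tr Y=0$. Hence
\[
sY=\Phi^*(Y)=\tilde\Gamma^*[\epsilon-(\nu/p)\id]
\le(1-\nu/p)\,\tilde\Gamma^*(\epsilon).
\]
The operator $\tilde\Gamma^*(\epsilon)$ is positive and has trace $d\nu$. Since
$\tilde\B^*$ is positive and unital, $Y$ has an eigenvalue of at least
$1-\nu/p>0$. Therefore $s\le d\nu$.

It remains to show that $\sum_m\nu_m\le\lambda$. This is an instance of the
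monotonicity of the smallest Schmidt weight~\cite{Vidal,GG}, and we include the
argument. Purify the resource on Alice's side as
$\sum_{i=1}^d\sqrt{\lambda_i}\ket{u_i}\ket i$, with orthonormal $\ket{u_i}$ and
$\lambda_d=\lambda$. Define positive matrices $A_m$ by
$(A_m)_{ij}=\bra{u_j}\Tr_{\ba}E_m\ket{u_i}/d$. Then $\tau_m=N_m^\dagger N_m$,
with $N_m=A_m^{1/2}(\rho^b)^{1/2}Q_m^{1/2}$. Subtracting
$\sqrt\lambda\,A_m^{1/2}\ket d\bra dQ_m^{1/2}$ from $N_m$ leaves a singular
matrix. Thus $\nu_m\le\lambda(A_m)_{dd}(Q_m)_{dd}$. By Eq.~\eqref{eq:complete},
$\sum_m(A_m)_{dd}(Q_m)_{dd}=1$.

For a pure resource with $\lambda>0$, Alice applies the filter
$\sum_i\sqrt{\lambda/\lambda_i}\ket{u_i}\bra{u_i}$. With probability $d\lambda$
it produces a maximally entangled state, and she teleports perfectly. Otherwise
Bob prepares $\id/d$, as he always does if $\lambda=0$. This QTP aligns and has
$s=d\lambda$. The last assertion follows from Corollary~\ref{co:class}.
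\hfill$\square$

The protocol just used is conclusive teleportation~\cite{Son,Roa}. With a pure
resource, no protocol that aligns achieves a higher fidelity, even with two-way
communication.

\section{Optimal protocols with unitary corrections}

We now fix the resource and return to unitary corrections. Let
$D_{\min}(\alpha)$ be the least value of $\DT$ among such QTPs with fidelity
$\alpha$. We call an operator $E$ on $\ba a$ a \emph{seed} if $E\ge0$ and
$\Tr_{\ba}E=d\,\id$. Every seed satisfies $\Gamma_E(\id)=d\rho^b$.

For the fidelity, reductions to the standard protocol with local preprocessing
are well known~\cite{H99,Taketani}. A reduction of this kind also controls the
distance of the individual outcomes.

\begin{theorem}\label{th:seed}
For every resource and every attainable $\alpha$,
\begin{equation}\label{eq:convex}
D_{\min}(\alpha)=\min\{\delta(\Gamma_E):E\text{ a seed},\ f(\Gamma_E)=\alpha\}.
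\end{equation}
The minimum is attained by the standard protocol, preceded by one channel acting
on $a$. An optimal QTP with fidelity $\alpha$ exists if and only if, for some
seed, $\Gamma_E$ has the form \eqref{eq:form} with $\Tr B=d\alpha$.
\end{theorem}

{\sl Proof.} Given a QTP, define
$E=\sum_m(U_m^\dagger\otimes\id)E_m(U_m\otimes\id)$. This is a seed, and
\begin{equation}\label{eq:sum}
\Gamma_E(X)=\sum_mU_m^\dagger\Phi_m(U_mXU_m^\dagger)U_m .
\end{equation}
Hence $f(\Gamma_E)=\alpha$ and $\delta(\Gamma_E)\le\DT$.

Conversely, let $E$ be a seed and let $V_g$ be the $d^2$ Weyl unitaries. The
operators $E_g=d^{-2}(V_g\otimes\id)E(V_g^\dagger\otimes\id)$ form a POVM. With
corrections $V_g$, the conditional maps are
$d^{-2}V_g\Gamma_E(V_g^\dagger\cdot V_g)V_g^\dagger$. This QTP has
$\alpha=f(\Gamma_E)$ and $\DT=\delta(\Gamma_E)$. The seeds form a compact set, so
Eq.~\eqref{eq:convex} follows.

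By the Choi isomorphism, $E=d^2({\rm id}\otimes\mathcal N^*)(\beta)$ for a channel
$\mathcal N$ on $a$, where $\beta$ is the maximally entangled state. The POVM
$\{E_g\}$ is therefore $\mathcal N$ followed by a Bell measurement. The last
assertion follows from Theorem~\ref{th:class}. \hfill$\square$

Equation~\eqref{eq:convex} is a convex program, and the form \eqref{eq:form} is a
linear constraint on $E$. The fidelities of the optimal QTPs thus fill an
interval, possibly empty, whose endpoints are given by semidefinite programs.

For two qubits we can solve these programs. Let $\vr^a$ and $\vr^b$ be the Bloch
vectors of the resource, and let
$\mr_{ij}=\Tr(\rho^{ab}\sigma_i\otimes\sigma_j)$ have singular values
$r_1\ge r_2\ge r_3$. When $\det\mr\ne0$, put $\eta=-\operatorname{sgn}\det\mr$ and
\begin{equation}
\frac1{s_\pm}=\frac1{r_2}+\frac1{r_3}\mp\frac1{r_1}.
\end{equation}

\begin{corollary}\label{co:qubit}
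Consider a two-qubit resource and unitary corrections. (i)~Every QTP satisfies
\begin{equation}\label{eq:pi8}
\DT\ge\sqrt{(1-\alpha)^2+(\pi\|\vr^b\|/8)^2},
\end{equation}
and the constant $\pi/8$ cannot be increased. (ii)~An optimal QTP with
$\alpha=(1+s)/2$ exists if and only if $\vr^b=\mathbf0$ and either $s=0$, or
$\det\mr\ne0$ and
\begin{equation}\label{eq:range}
-s_-\le\eta s\le s_+ .
\end{equation}
\end{corollary}

{\sl Proof.} A seed has the form
$E=\id+\vw\cdot\boldsymbol\sigma\otimes\id+\sum_{ij}\mw_{ij}\sigma_i\otimes\sigma_j$.
For an input with Bloch vector $\vt$,
\begin{align}
\Gamma_E(\psi)&=\tfrac12\big[g(\vt)\id+(\mA\vt+\vr^b)\cdot\boldsymbol\sigma\big],\\
g(\vt)&=1+(\vw+\mw\vr^a)\cdot\vt ,\nonumber
\end{align}
where $\mA=\vr^b\vw^{\intercal}+\mr^{\intercal}\mw^{\intercal}$. The QTP built
from $E$ has
\[
\mathcal M=\tfrac12\big\langle\|\vt\times\mA\vt+\vt\times\vr^b\|\big\rangle .
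\]
The first term inside the norm is even in $\vt$ and the second is odd. Pairing
$\vt$ with $-\vt$ gives
$\mathcal M\ge\frac12\av{\|\vt\times\vr^b\|}=\pi\|\vr^b\|/8$.
Theorems~\ref{th:class} and~\ref{th:seed} now give Eq.~\eqref{eq:pi8}.

For sharpness, use the standard protocol with a pure resource and
$\vr^b=\varepsilon\,\mathbf e_3$. Then $g=1+\varepsilon t_3$ and
$\mA=\diag(1,1,1)+O(\varepsilon^2)$. It follows that $1-\alpha=O(\varepsilon^2)$
and
\[
\DT=\tfrac\varepsilon2\av{\|t_3\vt-\mathbf e_3\|}+O(\varepsilon^2)
=\tfrac{\pi}8\varepsilon+O(\varepsilon^2).
\]

By the same parity argument, $\mathcal M=0$ if and only if $\vr^b=\mathbf0$ and
$\mA$ is scalar, that is, $\mw\mr=s\id$. In that case $\alpha=(1+s)/2$. For $s=0$
we can take $E=\id$. For $s\neq0$ we need $\mw=s\mr^{-1}$, and $\vw$ is free.

The map
$E\mapsto(\sigma_2\otimes\sigma_2)E^{\intercal}(\sigma_2\otimes\sigma_2)$
preserves positivity and $\mw$, and it reverses $\vw$. By averaging, a positive
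$E$ exists if and only if the one with $\vw=\mathbf0$ is positive. Local rotations
bring $\mw$ to diagonal form, with entries $w_i=-\eta s/r_i$. The eigenvalues of
$E$ are then $1-w_1-w_2-w_3$ and the three numbers $1+w_1+w_2+w_3-2w_i$. They are
all nonnegative exactly when Eq.~\eqref{eq:range} holds. \hfill$\square$

Alice's Bloch vector does not appear in this criterion. It does constrain the
family of Ref.~\cite{Toscano}, which also requires $g\equiv1$.

For qubits, any bias in Bob's marginal rules out optimal QTPs with unitary
corrections. In higher dimensions the solutions that do not align remove this
obstruction.

\begin{corollary}\label{co:qudit}
Consider unitary corrections, and let $\lambda$ be the smallest eigenvalue of
$\rho^b$. (i)~A QTP can align only if $\rho^b=\id/d$. (ii)~Every optimal QTP has
$\alpha\le d\lambda$. (iii)~If $d\ge3$ and the resource is pure, an optimal QTP
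exists whenever
\begin{equation}\label{eq:window}
\frac3{11}\le\alpha\le1-\frac{2(d-1)}{d-2}\,(1-d\lambda).
\end{equation}
\end{corollary}

The proof is given in Appendix~\ref{app:qudit}. For pure resources close to
maximal entanglement and $d\ge3$, the least infidelity of an optimal QTP thus
lies between $1-d\lambda$ and $4(1-d\lambda)$.

\section{Noise in the resource state}

Let a Bell state undergo amplitude damping of strength $q\in(0,1)$ on qubit $a$.
Then $\vr^b=\mathbf0$, $\vr^a=q\,\mathbf e_3$ and
$\mr=\diag(\sqrt{1-q},-\sqrt{1-q},1-q)$. Corollary~\ref{co:qubit} gives
$s_+=1-q$, so the highest fidelity of an optimal QTP with unitary corrections is
\begin{equation}
\alpha=1-q/2 .
\end{equation}
The corresponding seed has $\mw=\diag(\sqrt{1-q},-\sqrt{1-q},1)$. Alice simply
dephases $a$, multiplying its coherences by $\sqrt{1-q}$, and runs the standard
protocol.

For the family of Ref.~\cite{Toscano}, Eq.~\eqref{eq:sum} gives $g\equiv1$, that
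is, $\vw=-\mw\vr^a$. The diagonal entries of $E$ then require
$s(1+q)/(1-q)\le1$, or $\alpha\le1/(1+q)$. That family can exceed the classical
value $2/3$ only for $q<1/2$, whereas the protocol above does so for all
$q<2/3$. At $q=0.2$ our protocol has $s=0.8$ and $\|\vr^a\|=0.2$. For these values,
Fig.~1(d) of Ref.~\cite{Toscano} shows no solution within their family.

Theorem~\ref{th:seed} also gives the exact minimum when $1-\alpha$ is out of
reach. Consider a dephased Bell state, with $\vr^a=\vr^b=\mathbf0$,
$\mr=\diag(c,-c,1)$ and $0<c<1$. Here $s_+=c/(2-c)$. The resource is invariant
under $\bar U\otimes U$, where $U$ is any rotation about the third axis or
$U=\sigma_1$. Averaging a seed over the corresponding operators
$U\otimes\bar U$ preserves $f$ and does not increase $\delta$.

We may therefore take $\vw=\mathbf0$ and $\mA=\diag(x,x,y)$. Positivity of $E$
means $2|x|\le c(1+y)$ and $y\le1$, and the fidelity fixes $2x+y=3s$. The distance
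is
\begin{equation}\label{eq:deph}
\delta=\frac12\int_0^1\sqrt{(1-x)^2(1-z^2)+(1-y)^2z^2}\;dz .
\end{equation}
On the line $2x+y=3s$ this function is convex, with its minimum at $x=y$. For
$s_+<s\le(1+2c)/3$, positivity forces $y\ge(3s-c)/(1+c)>s$. Hence
$D_{\min}(\alpha)$ is given by Eq.~\eqref{eq:deph} with
\begin{equation}
y=\frac{3s-c}{1+c},\qquad x=\frac{c(1+y)}2 .
\end{equation}
It decreases with $s$ and reaches $\pi(1-c)/8$ at the standard protocol. For this
resource, the standard protocol thus has both a higher fidelity and a smaller
distance than every unitarily corrected QTP with $\DT=1-\alpha$.

\section{Conclusions}

We have classified the teleportation protocols whose average trace distance
equals their average infidelity. Each outcome is described by a positive matrix
and a Hermitian operator on the antisymmetric subspace. For qubits this means
alignment, with outcome probabilities that may depend on the input. In higher
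dimensions alignment is not necessary, and giving it up raises the attainable
fidelity.

The highest fidelity of an optimal protocol is $1/(d-k+1)$ over resources of
Schmidt rank $k$. With a pure resource, protocols that align reach exactly the
fidelity of conclusive teleportation. With unitary corrections, one convex
program solves the problem for any resource, and Eq.~\eqref{eq:range} settles the
existence of optimal protocols for all two-qubit states. We have not determined
the highest fidelity of an optimal LOCC protocol for a general mixed resource,
or for a general pure resource when $d\ge3$.

\appendix

\section{Fidelity of optimal maps of low rank}\label{app:rank}

We begin with an inequality between real numbers.

\begin{lemma}\label{le:numbers}
Let $k\ge2$ be an integer and $b_1\ge\dots\ge b_n>0$. For $i\ne j$, let
$0\le c_{ij}=c_{ji}\le\min(b_i,b_j)$. If $\sum_{i\ne j}c_{ij}>(k-1)\sum_ib_i$,
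then
\[
\sum_{i\ne j}\frac{c_{ij}}{b_j}>k(k-1)+\frac{k-1}2 .
\]
\end{lemma}

{\sl Proof.} Since $\sum_{i\ne j}c_{ij}\le(n-1)\sum_ib_i$, we have $n>k$. Rescale
so that $b_k=1$. Put $x=b_{k+1}\le1$ and $\mu=(1+1/x)/2\ge1$, and let
$\theta_{ij}=2\mu-1/b_i-1/b_j$. Then
\begin{align}
\sum_{i\ne j}\frac{c_{ij}}{b_j}
&=\mu\sum_{i\ne j}c_{ij}-\sum_{i<j}c_{ij}\theta_{ij}\nonumber\\
&>\mu(k-1)\sum_jb_j-\sum_{i<j}b_j\max(\theta_{ij},0).\label{eq:dual}
\end{align}
We split the last line into the terms with $j\le k$ and those with $j>k$.

For $i<j\le k$ we have $\theta_{ij}\ge0$. Moreover,
$(k-1)\sum_{j\le k}b_j=\sum_{i<j\le k}(b_i+b_j)$. Each such pair therefore
contributes
\[
\mu(b_i+b_j)-b_j\theta_{ij}=2+(b_i-b_j)(\mu-1/b_i).
\]
This is at least $2$, and for $j=k$ it is at least $2+(b_i-1)^2/b_i$.

For $j>k$ we have $\theta_{ij}\le1-1/b_i$, which is nonpositive when $i\ge k$. The
index $j$ thus contributes at least $b_j\sum_{i<k}(\mu-1+1/b_i)\ge0$. Keeping only
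$j=k+1$, the last line of Eq.~\eqref{eq:dual} is at least
\[
k(k-1)+\sum_{i<k}\Big[\frac{1-x}2+\frac x{b_i}+\frac{(b_i-1)^2}{b_i}\Big].
\]
If $b_i\le2$, the first two terms in the bracket add up to at least $1/2$. If
$b_i\ge2$, the third term is at least $1/2$. \hfill$\square$

\begin{lemma}\label{le:rank}
Let $\Phi$ be a CP map of the form \eqref{eq:form}, with rank at most $k^2$ as a
linear map, where $1\le k\le d$. Then $f(\Phi)\le\Tr\Phi(\id/d)/(d-k+1)$.
\end{lemma}

{\sl Proof.} We may assume $B\ne0$.

\emph{Case $k\le2$.} On the open set of pure states with $\Tr\Phi(\psi)>0$,
consider the smooth map $\sigma(\psi)=\Phi(\psi)/\Tr\Phi(\psi)$. Its values lie in
a real affine space of dimension at most $k^2-1$. The rank of its differential is
locally constant on a dense open subset. Through each point $\psi$ of this subset,
the constant rank theorem gives a connected submanifold on which $\sigma$ is
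constant. Its real dimension is at least $2(d-1)-(k^2-1)$.

All points of this submanifold are eigenvectors of the same operator $\sigma$. By
connectedness they lie in one eigenspace, of dimension $\ell$ say. Then
$2(\ell-1)\ge2(d-1)-(k^2-1)$. For $k=1$ and $k=2$ this forces the integer $\ell$ to
be at least $d-k+1$. The eigenvalue $\bra\psi\sigma\ket\psi$ is at most $1/\ell$,
so
\[
\bra\psi\Phi(\psi)\ket\psi\le\Tr\Phi(\psi)/(d-k+1).
\]
This extends to all $\psi$ by continuity, being trivial where $\Phi(\psi)=0$.
Averaging proves the claim.

\emph{Case $k\ge3$.} We work in an eigenbasis of $B$, with nonzero eigenvalues
$b_1\ge\dots\ge b_n$, and define $c_{ij}$ as in Eq.~\eqref{eq:bc}. Put
$u=\sum_{i,j}c_{ij}/\Tr B$. Then $\Tr\Phi(\id)=(d-u)\Tr B$ and $f(\Phi)=\Tr B/d$,
so the claim is $u\le k-1$. Suppose that $u>k-1$. If $i>n$ or $j>n$, then
$c_{ij}\le0$. Hence
\begin{equation}\label{eq:uprime}
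u':=\frac1{\Tr B}\sum_{i,j\le n}c_{ij}\ge u>k-1 .
\end{equation}

Let $\Psi(X)=\Tr_1[(X\otimes\id)W]$, and let $K_l$ be Kraus operators of $\Phi$.
Since $W\ket{x,z}=-W\ket{z,x}$, for $Z=\ket z\bra y$ we have
\begin{align*}
\sum_l\Tr(K_l^\dagger Z)\,K_l\ket x&=\Phi(\ket x\bra y)\ket z\\
&=ZB\ket x-\Psi(Z)\ket x .
\end{align*}
By linearity, $\sum_l\Tr(K_l^\dagger Z)K_l=ZB-\Psi(Z)$ for all $Z$. Define two
sesquilinear forms on matrices,
\[
h(Z,Z')=\Tr[Z^\dagger\Psi(Z')],\quad h_0(Z,Z')=\Tr(Z^\dagger Z'B).
\]
The last identity shows that $h$ is Hermitian and that
\begin{equation}\label{eq:hh}
h_0(Z,Z)-h(Z,Z)=\sum_l|\Tr(K_l^\dagger Z)|^2\ge0 .
\end{equation}

From now on all indices are at most $n$. On the span of the matrix units
$Z_{ij}=\ket i\bra j$, the form $h_0$ is an inner product. The $Z_{ij}$ are
orthogonal for it, with $h_0(Z_{ij},Z_{ij})=b_j$. Furthermore,
\begin{align*}
h(Z_{ij},Z_{ij})&=\bra{ji}W\ket{ij}=c_{ij},\\
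h(Z_{jj},Z_{ii})&=\bra{ij}W\ket{ij}=-c_{ij}.
\end{align*}

Let $\mathcal V$ be spanned by the $Z_{ij}$ with $c_{ij}>0$, together with the
diagonal matrices $Z=\sum_iz_iZ_{ii}$ that satisfy $\Tr(BZ)=0$. We have
$\Tr(BZ)=0$ on all of $\mathcal V$, so $\Psi=\Phi$ there. The restriction of $h$ to
$\mathcal V$ therefore has rank at most $k^2$. By Eq.~\eqref{eq:hh}, its
eigenvalues relative to $h_0$ are at most one. Its trace relative to $h_0$ is
thus at most $k^2$.

We compute this trace in an $h_0$-orthonormal basis. The off-diagonal units
contribute $\sum_{i\ne j}c_{ij}^+/b_j$, where $c^+=\max(c,0)$. On the space of all
diagonal matrices the trace is zero, because $c_{ii}=0$. The diagonal part of
$\mathcal V$ is the orthogonal complement, in that space, of $Z_0=\sum_iZ_{ii}$.
Since $h(Z_0,Z_0)/h_0(Z_0,Z_0)=-u'$, it contributes $u'$.

By Eqs.~\eqref{eq:bc} and~\eqref{eq:uprime}, Lemma~\ref{le:numbers} applies to the
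numbers $c_{ij}^+$. We obtain
\[
k^2\ge\sum_{i\ne j}\frac{c_{ij}^+}{b_j}+u'>k^2+\frac{k-3}2 ,
\]
which is impossible for $k\ge3$. \hfill$\square$

\section{Proof of Corollary~\ref{co:qudit}}\label{app:qudit}

(i) If the QTP aligns, the map $\Gamma_E$ of Eq.~\eqref{eq:sum} has the form
\eqref{eq:align}. Then $d\rho^b=\Gamma_E(\id)$ is proportional to $\id$.

(ii) By Theorem~\ref{th:seed}, some $\Gamma_E$ has the form \eqref{eq:form} with
$\Tr B=d\alpha$. Use Eq.~\eqref{eq:bc} in an eigenbasis of $\rho^b$, with $\ket j$
belonging to $\lambda$. This gives $d\lambda=\sum_i(b_i-c_{ij})$, a sum of
nonnegative terms. The term $i=j$ shows that $b_j\le d\lambda$. Since
$c_{ij}\le b_j$, we also have $d\lambda\ge\Tr B-(d-1)b_j$. Hence
$\Tr B\le d^2\lambda$.

(iii) Condition \eqref{eq:window} implies $\lambda>0$. We may restrict $a$ to the
support of its marginal and write the resource as
$\sum_i\sqrt{\lambda_i}\ket{ii}$. Then
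\[
\Gamma_E(X)=(\rho^b)^{1/2}\big(\Tr_{\ba}[E(X\otimes\id)]\big)^{\intercal}(\rho^b)^{1/2}.
\]
By the Choi isomorphism, every CP map with $\Phi(\id)=d\rho^b$ equals $\Gamma_E$ for
some seed. It suffices to construct such a map of the form \eqref{eq:form} with
$B=\alpha\id$.

Define
\[
\xi=\frac{d(1-\alpha)}{2\alpha(d-1)},\qquad
x_j=\frac{d\lambda_j/\alpha-1-\xi}{d-2},
\]
so that $\sum_jx_j=\xi$. The upper bound in Eq.~\eqref{eq:window} is equivalent to
$x_j\ge0$ for all $j$. The lower bound gives $\alpha\ge d/(5d-4)$, which is
equivalent to $\xi\le2$.

Let $C_{ii}=1$ and $C_{ij}=1-x_i-x_j$ for $i\neq j$. With $\mathbf1$ the vector of
ones,
\[
C=(\mathbf1-\mathbf x)(\mathbf1-\mathbf x)^{\intercal}
+\big[2\diag(\mathbf x)-\mathbf x\mathbf x^{\intercal}\big].
\]
The bracket is positive semidefinite by the Cauchy--Schwarz inequality, since
$\xi\le2$. Therefore
\[
\Phi(X)=\alpha\sum_{i,j}\Big[C_{ij}X_{ij}\ket i\bra j+(1-C_{ij})X_{ii}\ket j\bra j\Big]
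\]
is CP: the first part is a Schur multiplier with $C\ge0$, and the second has
nonnegative coefficients.

Write $\psi_j=\langle j|\psi\rangle$. The $j$th component of $\Phi(\psi)\ket\psi$ is
\[
\alpha\psi_j\sum_i(C_{ji}+1-C_{ij})|\psi_i|^2=\alpha\psi_j .
\]
So $\Phi$ has the form \eqref{eq:form} with $B=\alpha\id$. Finally, $\Phi(\id)$ is
diagonal, with entries $\alpha[1+\xi+(d-2)x_j]=d\lambda_j$. \hfill$\square$

\end{document}
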